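# Adequately permissive assumptions by layers and round robin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand, Mallik, Nayak and Schmuck proved that every parity game has a sufficient, implementable and permissive environment assumption built from three simple templates, and that it can be computed in time $O(n^4)$. We give a short elementary proof, in which both players simply cycle through a fixed set of edges. The proof gives a construction with no recursion that takes time $O(dm)$ for $d$ priorities and $m$ edges. It also proves the original algorithm correct and extends to Streett objectives.

## 1. The theorem

Let $G=(V,E)$ be a directed graph with $n$ vertices and $m$ edges in which every vertex has a successor. Each vertex belongs to Player 0 or Player 1, and an edge belongs to the owner of its source. We write $G[K]$ for the subgraph induced by $K$. A *play* is an infinite path $\rho$, and $\mathrm{Inf}(\rho)$ is the set of vertices it visits infinitely often.

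Each vertex has a priority in $\{0,\dots,d-1\}$, where $d=O(n)$ after the usual renumbering. Let $C_i$ be the set of vertices of priority $i$, and $T_i$ the set of vertices of even priority greater than $i$. A play is *winning* if the largest priority in $\mathrm{Inf}(\rho)$ is even. Equivalently,

$$\text{for every odd } i:\qquad \mathrm{Inf}(\rho)\cap C_i\neq\emptyset\ \Longrightarrow\ \mathrm{Inf}(\rho)\cap T_i\neq\emptyset. \tag{1}$$

The *cooperative winning region* $Z$ is the set of vertices at which some winning play starts. Suffixes of winning plays are winning, so winning plays stay in $Z$.

For a set $H$ of edges, $\mathrm{src}(H)$ is the set of their sources. A play *respects* $H$ if it visits $\mathrm{src}(H)$ finitely often or takes edges of $H$ infinitely often. A *template assumption* $\Psi=(S,D,\mathcal H)$ requires a play $\rho$ to

- take no edge of $S$ (safety);
- take edges of $D$ only finitely often (co-liveness);
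- respect $H$ for every pair $(R,H)\in\mathcal H$ such that $\mathrm{Inf}(\rho)$ meets $R$ (conditional live groups).

Here $R\subseteq V$, while $S$, $D$ and each $H$ are sets of Player 1 edges. Groups with the same $R$ are stored together. The assumption $\Psi$ is *adequately permissive*, or an *APA*, if it is

- **implementable:** Player 1 has a strategy all of whose plays, from every vertex, satisfy $\Psi$;
- **permissive:** every winning play satisfies $\Psi$;
- **sufficient:** Player 0 has a strategy such that each of its plays that starts in $Z$ and satisfies $\Psi$ is winning.

This is the stronger of the two notions of winning under an assumption in [1, Definitions 1 and 6]. In particular, Player 0's strategy wins from $Z$ against every Player 1 strategy that guarantees $\Psi$.

**Theorem.**

**(A)** *Every parity game has a template APA, and one can be computed in time $O(dm)\subseteq O(n^3)$.*

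**(B)** *The algorithm ParityAssumption of [1] returns a template APA and runs in time $O(d^2m)\subseteq O(n^4)$.*

### Previous work

Chatterjee, Henzinger and Jobstmann [5] computed environment assumptions made of unsafe and live edges. These need not be permissive. APAs and the three templates are due to Anand, Mallik, Nayak and Schmuck. Their main result [1, Theorem 5] is (B) with the bound $O(n^4)$, which gives (A) with that bound. The framework is developed further in [2, 3, 4].

The simplest earlier proof I know is that of [1, Appendices A–E]. It proves separate APA theorems for safety, Büchi and co-Büchi games, using $\mu$-calculus iterates and a lemma on an accelerated predecessor operator. It then defines a Player 0 strategy recursively, interleaving several Büchi strategies at each even priority, and verifies it by induction on the priorities.

### What is new

We verify the three APA properties once, for any partition of $Z$ into suitable layers (Proposition 2). This needs no $\mu$-calculus, no induction on priorities and no composition of strategies. One round-robin rule proves both implementability and sufficiency.

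The recursion in the algorithm is also unnecessary. It is enough to take the vertices that winning plays visit infinitely often, and to layer the rest of $Z$ by distance to them. Sections 2–4 are the complete proof of (A). Section 5 obtains (B) by checking that the original algorithm also produces a layering. Section 6 treats Streett objectives.

Two ingredients are borrowed. The procedure in Section 2 is the live-group procedure of [1], and we prove what we need about it from scratch. Cycling through permitted edges is used in [2] to extract strategies from templates, and is the deterministic analogue of randomising uniformly in an end component [6]. The only outside facts used are that breadth-first search and strongly connected components [9] take linear time.

## 2. Cuts

For $K,T\subseteq V$, the procedure $\mathrm{Cuts}(K,T)$ works entirely in $G[K]$. It starts with $X=T\cap K$ and repeats two steps.

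1. As long as possible, add to $X$ a Player 0 vertex with some successor in $X$, or a Player 1 vertex with all its successors in $X$.
2. Let $H$ be the set of edges from $K\setminus X$ to $X$. If $H$ is empty, stop. Otherwise output $H$ and add $\mathrm{src}(H)$ to $X$.

By step 1, every output set consists of Player 1 edges.

The procedure takes time $O(m)$. Keep for each vertex the number of its successors outside $X$. When a vertex joins $X$, scan its incoming edges once, update the counts and put these edges in a list. In step 2, read $H$ from the list and empty the list.

**Lemma 1.** *Let $\rho$ be a play with $I=\mathrm{Inf}(\rho)\subseteq K$.*

*(a) If $I$ meets $T$, then $\rho$ respects every $H\in\mathrm{Cuts}(K,T)$.*

*(b) Suppose that $\rho$ respects every $H\in\mathrm{Cuts}(K,T)$. Suppose also that, in $G[K]$, some vertex of $I$ can reach $T$, and $I$ contains all successors of its Player 0 vertices. Then $I$ meets $T$.*

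*Proof.* (a) The set $H$ consists of all edges of $G[K]$ that enter some $X\supseteq T\cap K$. If $I$ meets $\mathrm{src}(H)$, then $\rho$ is infinitely often outside $X$ and infinitely often inside it. Since $\rho$ eventually stays in $K$, it takes edges of $H$ infinitely often.

(b) Suppose $I$ misses $T$. We show that $X$ stays disjoint from $I$. Step 1 adds no vertex of $I$, because a Player 0 vertex of $I$ has all its successors in $I$, and a Player 1 vertex of $I$ has at least one. In step 2, $\rho$ visits $X$ finitely often, so it takes edges of $H$ finitely often. As $\rho$ respects $H$, the set $\mathrm{src}(H)$ misses $I$.

No edge of $G[K]$ enters the final $X$, so $X$ contains every vertex that can reach $T$ in $G[K]$. One of these lies in $I$, a contradiction. ∎

## 3. Every layering gives an APA

A *layering* is a partition of $Z$ into possibly empty layers $L_0,L_1,\dots,L_s$, some of which are designated *cores*, such that:

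- **(L1)** If $K$ is a core, then in $G[K]$ every vertex has a successor, and for each odd $i$ every vertex of $K\cap C_i$ can reach $T_i$.
- **(L2)** Every vertex of any other layer has a successor in a lower layer.
- **(L3)** Every winning play eventually stays in one core.

Call an edge *allowed* if it lies inside a core, descends to a lower layer, or starts outside $Z$. By (L1) and (L2), every vertex has an allowed outgoing edge. The *assumption of the layering* is $\Psi=(S,D,\mathcal H)$, where

$$\begin{aligned}
S&=\{\text{Player 1 edges from } Z \text{ to } V\setminus Z\},\\
D&=\{\text{Player 1 edges inside } Z \text{ that are not allowed}\},\\
\mathcal H&=\{(K\cap C_i,\,H): K \text{ a core},\ i \text{ odd},\ H\in \mathrm{Cuts}(K,T_i)\}.
\end{aligned}$$

**Proposition 2.** *The assumption of any layering is an APA.*

*Proof.* A player plays *round robin* if, on successive visits to each of their vertices, they take its allowed edges in cyclic order. They then take only allowed edges. At each of their vertices that is visited infinitely often, they take every allowed edge infinitely often.

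*Implementable.* Let Player 1 play round robin. Then no edge of $S\cup D$ is taken. Every group $H$ consists of allowed Player 1 edges, so it is respected.

*Permissive.* A winning play $\rho$ stays in $Z$, so it avoids $S$. By (L3) it eventually stays in a core $K$, so it takes edges of $D$ finitely often and triggers no pair of another core. If $\mathrm{Inf}(\rho)$ meets $K\cap C_i$ with $i$ odd, then it meets $T_i$ by (1). By Lemma 1(a), $\rho$ respects every group in $\mathrm{Cuts}(K,T_i)$.

*Sufficient.* Let Player 0 play round robin, and let $\rho$ be a resulting play that starts in $Z$ and satisfies $\Psi$. Neither player leaves $Z$, and eventually both take only allowed edges. From then on the layer index never increases, so it becomes constant. An allowed edge within one layer lies in a core, so $\rho$ eventually stays in a core $K$.

By round robin, $\mathrm{Inf}(\rho)$ contains all successors in $K$ of its Player 0 vertices. Suppose it contains a vertex of odd priority $i$. That vertex can reach $T_i$ in $G[K]$ by (L1), and $\Psi$ makes $\rho$ respect every group in $\mathrm{Cuts}(K,T_i)$. By Lemma 1(b), $\mathrm{Inf}(\rho)$ meets $T_i$. So (1) holds. ∎

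## 4. One core suffices: proof of (A)

Let
$$K=\bigcup_{\rho\text{ winning}}\mathrm{Inf}(\rho).$$
Then $Z$ is the set of vertices that can reach $K$. Let $L_j$ be the set of vertices whose shortest path to $K$ has length $j$, and let $L_0=K$ be the only core.

Conditions (L2) and (L3) are immediate. For (L1), let $v\in \mathrm{Inf}(\rho)$ with $\rho$ winning. Some suffix of $\rho$ starts at $v$ and stays in $K$. It gives $v$ a successor in $K$, and it visits $T_i$ if $v$ has odd priority $i$. So Proposition 2 gives an APA.

It remains to compute $K$. For each even $p$, find the strongly connected components of the subgraph induced by the priorities at most $p$. Keep those that contain an edge and a vertex of priority $p$. Their union, over all even $p$, is $K$. Indeed, touring a kept component forever is a winning play. Conversely, if $\rho$ is winning and $p$ is the largest priority in $\mathrm{Inf}(\rho)$, then $\mathrm{Inf}(\rho)$ lies in a component kept for $p$.

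The construction uses at most $d$ component computations, one backward breadth-first search and at most $d$ calls to Cuts. The total time is $O(dm)$. ∎

## 5. The original algorithm: proof of (B)

Here is [1, Algorithm 1], with its subroutines expanded and its tail recursion written as a loop. The appendix gives the correspondence. Start with $U=Z$, with $S$ as in Section 3, and with $D=\mathcal H=\emptyset$. While $U\ne\emptyset$, let $p$ be the largest current priority in $U$ and perform one round.

- **If $p$ is odd:** let $W$ be the set of vertices that start a winning play inside $U\setminus C_p$, and let $\delta$ be the distance to $W$ in $G[U]$. Add to $D$ every Player 1 edge $(u,v)$ of $G[U]$ with $\delta(v)\ge\max(1,\delta(u))$. Replace $U$ by $W$.
- **If $p$ is even:** let $K$ be the set of vertices that start a play inside $U$ visiting $C_p$ infinitely often. Add $(K\cap C_i,H)$ to $\mathcal H$ for every odd $i<p$ and every $H\in\mathrm{Cuts}(K,T_i)$. Replace $U$ by $U\setminus K$, and reset to $0$ the priority of the vertices of $C_p$ left in $U$.

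We show that the output is the assumption of a layering. The definition of $K$ gives two facts about an even round.

(i) No edge goes from $U\setminus K$ to $K$.

(ii) A vertex that is reset lies on no cycle of $G[U]$. Since $U$ only shrinks, earlier resets never affect whether a play that eventually stays in the current $U$ is winning.

Throughout, every vertex of $U$ starts a winning play inside $U$. This holds for $Z$. Odd rounds preserve it by the definition of $W$, and even rounds by (i) and (ii). In particular, $K=U$ when $p=0$. Every other round eliminates the priority $p$ from $U$, so there are at most $d$ rounds.

**The layers.** Vertices removed in later rounds go in lower layers.

In an even round, make $K$ a core. The play witnessing $v\in K$ stays in $K$ and visits $C_p$, and $p$ exceeds every odd priority in $K$. This gives (L1).

In an odd round, a winning play inside $U$ eventually avoids $C_p$, and so eventually stays in $W$. Hence $\delta$ is finite on $U$. Split $U\setminus W$ into the layers $\{\delta=j\}$ for $j\geq 1$, with smaller $j$ lower. This gives (L2).

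For (L3), let $\rho$ be winning for the original priorities. Initially $\mathrm{Inf}(\rho)\subseteq U$. Odd rounds preserve this inclusion, as just observed. An even round removes either all or none of $\mathrm{Inf}(\rho)$, by (i) and because $\mathrm{Inf}(\rho)$ is strongly connected. Since $U$ ends empty, $\mathrm{Inf}(\rho)$ lies in one core.

By (ii), no vertex of this $\mathrm{Inf}(\rho)$ is ever reset, so $\rho$ also wins for the final priorities. Conversely, lowering even priorities to $0$ creates no winning play. So the final priorities define the same objective, and we have a layering for them.

**The output.** The sets $S$ and $\mathcal H$ are those of this layering, apart from vacuous pairs with $R=\emptyset$. A Player 1 edge $(u,v)$ inside $Z$ can enter $D$ only in the round that removes $v$. There are three cases for that round.

- If $u$ was removed earlier, the edge descends and is not added.
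- If $u\in U$ and the round is even, the edge lies inside the core by (i) and is not added.
- If $u\in U$ and the round is odd, the edge is added exactly when $\delta(v)\ge\delta(u)$, that is, when it is not allowed.

So $D$ is also that of the layering, and the output is an APA by Proposition 2.

**The time.** As in the analysis in [1], cooperative regions are computed from strongly connected components. The method of Section 4, which is unaffected by dead ends, finds $W$ in time $O(dm)$. One component computation and one backward search find $K$. With at most $d$ calls to Cuts, each round takes time $O(dm)$, for a total of $O(d^2m)$. ∎

## 6. Streett objectives

A *Streett objective* is condition (1) for $d\geq 1$ arbitrary pairs $(C_i,T_i)$ of vertex sets. Every conjunction of parity objectives has this form. Sections 2 and 3 use only (1), so they apply with $i$ ranging over the pairs.

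**Corollary 3.** *Every Streett game with $d$ pairs has a template APA, computable in time $O(dnm)$.*

*Proof.* We use the standard pruning for strong fairness (cf. [7, 8]). Start with $K=V$. While some vertex of $K$ violates (L1), delete it. This takes at most $n+1$ passes, each of time $O(dm)$.

If $\rho$ is winning, no vertex of $\mathrm{Inf}(\rho)$ can be the first of that set to be deleted, because a suffix of $\rho$ witnesses (L1) for it. So the final $K$ contains $\mathrm{Inf}(\rho)$.

From any vertex of the final $K$, go to a bottom strongly connected component of $G[K]$ and tour it forever. By (L1), this is a winning play. Hence $Z$ is the set of vertices that can reach $K$. The distance layers with the single core $K$ form a layering, and Proposition 2 applies. ∎

## Appendix: correspondence with the subroutines of [1]

The sets $W$ and $K$ of Section 5 are called $W_{\neg d}$ and $W_d$ in [1, Algorithm 1]. That algorithm calls three subroutines.

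- **UnsafeA** on $Z$ returns the Player 1 edges leaving $Z$, since every vertex of $Z$ has a successor in $Z$.
- **CoLiveA** [1, Theorem 3] on $W$ has iterates $X^j=\{\delta<j\}$, since every vertex of $W$ has a successor in $W$. It returns the Player 1 edges from $X^1$ to $U\setminus X^1$, and from $X^j$ to $U\setminus X^{j-1}$ for $j>1$. These are exactly the Player 1 edges $(u,v)$ with $\delta(v)\ge\max(1,\delta(u))$.
- **LiveA**, as written out in [1, Algorithm 2], is Cuts, up to an empty group. Its initial restriction to the cooperative Büchi region changes nothing here, since every vertex of $K$ can visit $C_p\subseteq T_i$ infinitely often inside $K$.

The fixpoint description of LiveA in [1, Section 4.3] must be read in agreement with that pseudocode: the iterates accumulate, and the frontier contains only newly added vertices. Its displayed formula does not exclude old vertices from the frontier, and taken literally it is not permissive. For example, take a Player 1 target $a$, a Player 0 vertex $b$, and edges $(a,a),(a,b),(b,a)$. The formula would make $\{(a,b)\}$ a live group and so exclude the winning play $a^\omega$.
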